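# Picard and Brauer groups of Bun_𝒢 for smooth models of simply connected groups, in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal G$ be a smooth affine group scheme with connected fibres on a smooth projective curve over an algebraically closed field. Assume that its generic fibre is semisimple and simply connected. We determine the Picard group and the whole group $H^2(\mathbb G_m)$ of the stack of $\mathcal G$-torsors by one exact sequence. There is no hypothesis on the characteristic, the genus or the ramification, and $\mathcal G$ need not be parahoric. For parahoric $\mathcal G$ this extends Pandey's formula for the Brauer group and proves the Damiolini–Hong conjecture on the Picard group. We also determine the full Brauer group of the moduli space of regularly stable parahoric torsors.

## 1. Results

Let $k$ be algebraically closed of characteristic $p\ge0$. Let $X$ be a smooth connected projective curve over $k$, with function field $K$ and completions $\mathcal O_x\subset K_x$. Throughout, $\mathcal G\to X$ is a smooth affine group scheme with connected fibres $\mathcal G_x$, and its generic fibre $G$ is semisimple and simply connected.

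The stack $\mathcal M=\mathrm{Bun}_{\mathcal G}$ is smooth and locally of finite type [He, Prop. 1], and it has affine diagonal. Cohomology is fppf cohomology, and $X^*$ denotes characters.

### 1.1. Previous results

The computations of the Brauer group of $\mathcal M$ known to me are over $\mathbb C$ and for split $G$.

* Biswas–Holla [BH] treat constant semisimple groups. Biswas–Chakraborty [BC] prove vanishing for quasi-parabolic bundles under a simple simply connected group.
* Pandey [P] computes $H^2(\mathcal M,\mathbb G_m)_{\rm tors}$ when $\mathcal G$ is parahoric and $G$ is split and almost simple. For the regularly stable moduli space $M^{rs}$ in genus $\geq3$, he computes the kernel of $\mathrm{Br}(M^{rs})\to\mathrm{Br}(\mathcal M)$.

For Picard groups, with $G$ absolutely almost simple, the following is known.

* Faltings [Fa] treats constant groups in every characteristic.
* For tamely ramified parahoric $\mathcal G$, Heinloth [He, Thm. 3] shows that $\mathrm{Pic}(\mathcal M)$ is an extension of a group $c_{\mathcal G}\mathbb Z$ of central charges by $\bigoplus_x X^*(\mathcal G_x)$.
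* Damiolini–Hong [DH, §3] work in characteristic zero and conjecture the value of $c_{\mathcal G}$. They prove it in several cases, including, with an appendix by Gao, the case where all bad points are of Iwahori type.

### 1.2. New results

**Theorem A.** *Let $r$ be the number of almost $K$-simple factors of $G$. There is an exact sequence*
$$0\to\bigoplus_{x}X^*(\mathcal G_x)\to \mathrm{Pic}(\mathcal M)\xrightarrow{\,c\,}\mathbb Z^r\xrightarrow{\,\delta\,}\bigoplus_x\mathrm{Pic}(\mathcal G_x)\to H^2(\mathcal M,\mathbb G_m)\to0 .$$
*In particular, $H^2(\mathcal M,\mathbb G_m)$ is finite.*

The sums run over $X(k)$ and almost all terms vanish. The map $c$ is the central charge at a general point (§3.2). To define $\delta$, let $S\subset X(k)$ be a large finite set. We show that $\mathbb Z^r$ is the Picard group of the stack of torsors trivialized over $S$. Then $\delta$ is restriction to the fibre $\prod_{x\in S}\mathcal G_x$ of this stack over $\mathcal M$.

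Now let $\mathcal G$ be parahoric and $G$ absolutely almost simple. Let $\Delta_x$ be the local affine Dynkin diagram, with dual Kac labels $a_{x,i}$ (recalled in §7). Let $Y_x\subset\Delta_x$ be the set of simple affine roots that do not vanish on the facet of $\mathcal G(\mathcal O_x)$. Put $l_x=\gcd_{i\in Y_x}a_{x,i}$.

**Theorem B.** *Let $S$ be a nonempty finite set outside which $\mathcal G$ is reductive. Degrees on Schubert lines give an isomorphism*
$$\mathrm{Pic}(\mathcal M)\cong\Big\{(n_{x,i})\in\bigoplus_{x\in S}\mathbb Z^{Y_x}:\ \sum_{i\in Y_x}a_{x,i}n_{x,i}\text{ is independent of }x\Big\}.$$
*Hence $c_{\mathcal G}=\operatorname{lcm}_x l_x$. Moreover,*
$$H^2(\mathcal M,\mathbb G_m)\cong\Big(\bigoplus_{x\in S}\mathbb Z/l_x\Big)\Big/\mathbb Z\cdot(1,\dots,1).$$

The first assertion is the Damiolini–Hong conjecture, in every characteristic. In characteristic zero it could also be deduced from their Iwahori case by the flag bundle argument of §§6–7. Our proof does not use that case. The last assertion extends the main theorem of [P] to non-split groups, wild ramification and $p$-torsion.

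For the third theorem, write $G$ as the twist of a pinned split group $G_0$ by a Galois group $\Theta$ of diagram automorphisms. Put $Z=Z(G_0)^\Theta$; for split $G$ this is the whole centre. Let $\mathcal N$ be the rigidification of $\mathcal M$ along $Z$, so that $\mathcal M\to\mathcal N$ is a $Z$-gerbe. Let $\chi_{x,i}\in X^*(Z)$ be the restriction of the $i$-th fundamental weight, with $\chi_{x,0}=0$ (see §8).

**Theorem C.** *For $S$ sufficiently large, $H^2(\mathcal N,\mathbb G_m)$ is the quotient of $X^*(Z)\oplus\bigoplus_{x\in S}\mathbb Ze_x$ by the relations*
$$\sum_{x\in S}e_x=0,\qquad a_{x,i}\,e_x=\chi_{x,i}\quad(x\in S,\ i\in Y_x).$$
*The same holds for every open substack of $\mathcal N$ whose complement has codimension at least two. In particular, in the setting of* [P] *($k=\mathbb C$, $G$ split, genus $\ge3$), this group is $\mathrm{Br}(M^{rs})$.*

Points with $Y_x=\{0\}$ may be omitted from this presentation.

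**Examples.**

1. Let $G=SU_{2n+1}$ for a separable double cover of $X$ with $b>0$ branch points; $p=2$ is allowed. Take a vertex of label $2$ at each branch point, and let $\mathcal G$ be reductive elsewhere. Then $H^2(\mathcal M,\mathbb G_m)=(\mathbb Z/2)^{b-1}$. For split parahoric groups of type $A$ it always vanishes.
2. Let $\mathcal G$ be the dilatation of $SL_n\times X$ along a smooth connected subgroup $P$ of one fibre. The determinant line bundle has charge one, so $\delta=0$ and $H^2(\mathcal M,\mathbb G_m)=\mathrm{Pic}(P)$. Taking $P=\prod PGL_{m_j}$, every finite abelian group occurs.
3. Take split $E_7$ and two points with $Y_x=\{i\}$, in Bourbaki's numbering. For $i=1$ and $i=2$, both groups computed in [P] are $\mathbb Z/2$. Theorem C gives $\mathrm{Br}(M^{rs})=(\mathbb Z/2)^2$ for $i=1$ and $\mathrm{Br}(M^{rs})=\mathbb Z/4$ for $i=2$.

### 1.3. Method and credit

After adding a level structure at the bad points, we prove that the central charge embeds $H^2(\mu_\ell)$ in $(\mathbb Z/\ell)^r$ for every prime $\ell$, including $\ell=p$. Counting in the Kummer sequence then produces line bundles of charge one and kills the Brauer group at the same time. Only affine flag varieties of split groups are needed, so wild ramification causes no difficulty.

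The use of generic trivializations, and of the contractibility of spaces of rational maps, follows Gaitsgory [Ga] and Gaitsgory–Lurie [GL]. We use an explicit homotopy in place of their theorems, which do not cover $\mu_p$. Lemma 4.2 adapts Heinloth's uniformization argument [He]. Section 6 is a version of Sansuc's exact sequence [Sa]. The anticanonical bundle is used in §7 as in Zhu's proof of [Z1, Prop. 4.1].

## 2. Standard facts

**(F1)** The group $G$ is quasi-split and $H^1(K,G)=1$ (Steinberg; see [BS, 8.6]). A maximal torus of a Borel subgroup is induced, so the big cell shows that $G$ is $K$-rational. Thus $G(K)$ is Zariski dense, and $G$ satisfies weak approximation.

**(F2)** For every field $L\supset K$, the group $G(L)$ is generated by the $L$-points of the unipotent radicals of two opposite Borel subgroups. This is the quasi-split case of the Kneser–Tits problem; see [Gi]. These radicals are affine spaces as varieties.

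**(F3)** On a smooth algebraic space of finite type over $k$, the group $H^2(\mathbb G_m)$ is torsion and restricts injectively to dense open subspaces [AM, Prop. 2.5]. Removing a closed subset of codimension $\ge2$ does not change $H^j(\mathbb G_m)$ for $j\le2$; see [Če] for $j=2$.

**(F4)** If $T$ is smooth and connected, then $T\times\mathbb A^a\times\mathbb G_m^b$ has Picard group $\mathrm{Pic}(T)$ and unit group $\mathcal O(T)^\times\times\mathbb Z^b$.

Direct images are taken on the small étale site for schemes, and on the lisse-étale site for smooth stacks.

**Lemma 2.1.** *If $f:\mathcal Y\to\mathcal X$ satisfies $f_*\mathbb G_m=\mathbb G_m$, there is an exact sequence*
$$0\to\mathrm{Pic}\,\mathcal X\to\mathrm{Pic}\,\mathcal Y\to H^0(\mathcal X,R^1f_*\mathbb G_m)\to H^2(\mathcal X,\mathbb G_m)\to H^2(\mathcal Y,\mathbb G_m).$$
*If $H^0(\mathcal X,R^1f_*\mathbb G_m)$ is torsion-free, then $H^2(\mathcal X,\mu_\ell)\to H^2(\mathcal Y,\mu_\ell)$ is injective for every prime $\ell$.*

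*Proof.* Let $C$ be the cone of $R\Gamma(\mathcal X,\mathbb G_m)\to R\Gamma(\mathcal Y,\mathbb G_m)$. By the Leray spectral sequence, $H^j(C)=0$ for $j\le0$ and $H^1(C)=H^0(R^1f_*\mathbb G_m)$. This gives the sequence. By the fppf Kummer sequence, the corresponding cone for $\mu_\ell$ is the fibre of $\ell:C\to C$. Its $H^1$ is $H^1(C)[\ell]$, which vanishes under the hypothesis. ∎

## 3. Trivializations on affine Grassmannians

### 3.1. Schubert varieties

Let $\Omega$ be an algebraically closed field. Let $\mathrm{Gr}$ and $\mathrm{Fl}$ be the affine Grassmannian and the affine flag variety of a simply connected semisimple $\Omega$-group, whose simple factors are indexed by $\Lambda$. Schubert varieties are the reduced closures of orbits of the Iwahori group $I$. We use the following results ([Fa]; [PR, Thm. 8.4, Props. 9.7, 9.9, 10.1]).

* Each factor of $\mathrm{Gr}$ has one Schubert curve $C_\lambda\cong\mathbb P^1$. Degrees on these curves give $\mathrm{Pic}(\mathrm{Gr})=\mathbb Z^\Lambda$, with basis the ample generators of the factors.
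* Call a Schubert variety in $\mathrm{Gr}$ *large* if it contains all $C_\lambda$. Every quasi-compact closed subscheme of $\mathrm{Gr}$ lies in a large Schubert variety.
* Every Demazure resolution $\pi$ of a Schubert variety $\mathrm{Fl}_w\subset\mathrm{Fl}$ satisfies $R\pi_*\mathcal O=\mathcal O$.

Recall that $H^2(\mathbb P^1_\Omega,\mu_\ell)=\mathbb Z/\ell$ for every prime $\ell$.

**Lemma 3.1.** *Let $V\subset\mathrm{Gr}$ be a large Schubert variety and $\ell$ any prime.*

(a) *The degree maps $\mathrm{Pic}(V)\to\mathbb Z^\Lambda$ and $H^2(V,\mu_\ell)\to(\mathbb Z/\ell)^\Lambda$ are injective.*

(b) *For every $\Omega$-algebra $R$, we have $H^0(V_R,\mathcal O)=R$. Any trivialization of a $\mu_\ell$-torsor on $V_R$ along the base point extends uniquely to $V_R$.*

*Proof.* The preimage of $V$ in $\mathrm{Fl}$ is a Schubert variety $\mathrm{Fl}_w$. The map $\mathrm{Fl}_w\to V$ is a flag bundle, so it satisfies both hypotheses of Lemma 2.1. Choose a reduced word $w=s_1\cdots s_m$, let $P_s$ denote the minimal parahorics, and put
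$$V_j=P_{s_1}\times^I\cdots\times^IP_{s_j}\times^I\mathrm{Fl}_{s_{j+1}\cdots s_m}.$$
Then $V_0=\mathrm{Fl}_w$, and $V_m$ is the Demazure variety.

Each map $f:V_j\to V_{j-1}$ is étale locally the product of a smooth scheme with a map $P_s\times^I\mathrm{Fl}_{v}\to\mathrm{Fl}_{sv}$, where $sv>v$. Its fibres therefore embed in $P_s/I=\mathbb P^1$. Comparing the Demazure resolutions of $\mathrm{Fl}_v$ and $\mathrm{Fl}_{sv}$ gives $Rf_*\mathcal O=\mathcal O$.

We claim that $R^1f_*\mathbb G_m$ is torsion-free; the argument is that of [Li, Thm. 12.1]. Let $L$ be a torsion line bundle on the preimage of the henselization at a closed point. Every infinitesimal neighbourhood of the closed fibre has dimension $\le1$, and it has $H^1(\mathcal O)=0$ because $R^1f_*$ is right exact. So its $\mathrm{Pic}^0$ vanishes. As $L$ has degree zero on each component, $L$ is trivial on each such neighbourhood. By the theorem on formal functions, $L$ has a section that vanishes nowhere on the closed fibre. This section trivializes $L$, which proves the claim.

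By Lemma 2.1, $\mathrm{Pic}(V)$ and $H^2(V,\mu_\ell)$ inject into the corresponding groups of $V_m$. The variety $V_m$ is a tower of $\mathbb P^1$-bundles with sections. Hence $H^2(V_m,\mathbb G_m)=0$, and degrees on the $m$ coordinate curves give
$$\mathrm{Pic}(V_m)=\mathbb Z^m,\qquad H^2(V_m,\mu_\ell)=(\mathbb Z/\ell)^m.$$
Each coordinate curve maps to a point or to some $C_\lambda$. This proves (a).

The variety $V$ is integral and projective, so $H^0(V_R,\mathcal O)=R$. Also $H^1(V,\mathcal O)\subset H^1(V_m,\mathcal O)=0$. So the Picard scheme of $V$ is étale, and it is torsion-free by (a). The Kummer sequence now gives (b). ∎

### 3.2. The central charge

Fix a nonempty finite set $S\subset X(k)$ and put $U=X\setminus S$. Take $S$ so large that:

* $\mathcal G|_U$ is semisimple;
* $\mathcal G|_U$ is split by a connected finite étale Galois cover $U'\to U$;
* there is an étale map $z:U\to\mathbb A^1$.

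Enlarging $S$ does not affect the three theorems.

For $N\geq1$, let $\mathcal M_N$ classify $\mathcal G$-torsors with a trivialization on the divisor $NS$. The map $\mathcal M_N\to\mathcal M_1$ is a torsor under a smooth connected unipotent group. By (F4) and Lemma 2.1:

**(3.1)** *Pullback along $\mathcal M_N\to\mathcal M_1$ is bijective on $\mathrm{Pic}$, and injective on $H^2(\mathbb G_m)$ and on $H^2(\mu_\ell)$. The same holds over any open substack of $\mathcal M_1$.*

For an affine $k$-scheme $T$, a *divisor over $T$* will mean a relative effective Cartier divisor $D\subset X_T$ contained in $U_T$. Let $\mathrm{Gr}_D\to T$ classify torsors with a section outside $D$. Since $\mathcal G|_U$ is reductive, $\mathrm{Gr}_D$ is the union of an increasing sequence of projective $T$-schemes [Z2, §§1.2, 3.1]. It has a unit section $e$ and maps to every $\mathcal M_N$. By Beauville–Laszlo gluing, its geometric fibres are products of affine Grassmannians, one for each point of $D$. So §3.1 applies to these fibres.

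Now let $\mathrm{Gr}$ be the affine Grassmannian of the split form of $G$. The splitting over $U'$ and the local coordinates $z-z(y)$ define a map $U'\times\mathrm{Gr}\to\mathcal M_1$, which modifies the trivial torsor at the image of $y\in U'$.

Given a class in $\mathrm{Pic}(\mathcal M_1)$ or $H^2(\mathcal M_1,\mu_\ell)$, take its degrees on the curves $\{y\}\times C_\lambda$. They do not depend on the geometric point $y$. For line bundles this is clear. For $\mu_\ell$ it follows because $\mathrm{Br}(U'\times\mathbb P^1)=\mathrm{Br}(U')=0$, so every class on $U'\times\mathbb P^1$ comes from a line bundle.

Two Galois conjugate points of $U'$ give maps $\mathrm{Gr}\to\mathcal M_1$ that differ by an automorphism of $\mathrm{Gr}$. This automorphism permutes the factors according to the Galois action on $\Lambda$. It acts by the same permutation on $\mathrm{Pic}(\mathrm{Gr})$, and also on $\varprojlim_V H^2(V,\mu_\ell)$, which equals $\mathrm{Pic}(\mathrm{Gr})/\ell$ by Lemma 3.1(a). So the degrees are constant on each of the $r$ Galois orbits in $\Lambda$. We obtain maps
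$$c:\mathrm{Pic}(\mathcal M_1)\to\mathbb Z^r,\qquad c_\ell:H^2(\mathcal M_1,\mu_\ell)\to(\mathbb Z/\ell)^r,$$
compatible with the Kummer map. On $\mathrm{Pic}(\mathcal M)$ we define $c$ by pullback.

Let $G_j$ be an almost $K$-simple factor of $G$, and let $h_j^\vee$ be the dual Coxeter number of its geometric factors. The subbundle $\mathfrak g_j=\mathrm{Lie}\,\mathcal G\cap\mathrm{Lie}\,G_j$ is $\mathcal G$-stable. The degree of an inverse determinant of cohomology on $C_\lambda$ is the Dynkin index. For the adjoint representation of a simple group with highest root $\theta$, this index is $\frac12\sum_\alpha\langle\alpha,\theta^\vee\rangle^2=2h^\vee$ (see [Fa], [Z1, §4]). Hence, with $\epsilon_j$ the $j$-th basis vector,
$$c\big(\det R\Gamma(X,E\times^{\mathcal G}\mathfrak g_j)^{-1}\big)=2h_j^\vee\,\epsilon_j. \tag{3.2}$$
In particular, the image of $c$ has finite index.

### 3.3. Normalized sections

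**Lemma 3.2.** *Let $\mathcal A$ be a $\mu_\ell$-gerbe on $\mathcal M_1$ with $c_\ell(\mathcal A)=0$. Fix an object $a$ of $\mathcal A$ over the trivial torsor. Let $D$ be a divisor over $T$, and assume one of the following:*

(i) *$T$ is the spectrum of a field;*

(ii) *$\ell\ne p$ and $T$ is of finite type over $k$.*

*Then $\mathcal A|_{\mathrm{Gr}_D}$ has a section $\sigma_D$ together with an isomorphism $e^*\sigma_D\cong a$. This pair is unique up to unique isomorphism.*

*In case* (i)*, a line bundle $L$ on $\mathcal M_1$ with $c(L)=0$ likewise has a unique trivialization $\sigma_D$ on $\mathrm{Gr}_D$ extending a fixed trivialization at the trivial torsor.*

*Proof.* (i) First suppose that the field is algebraically closed. By Lemma 3.1, normalized sections exist and are unique on each large Schubert variety. They therefore glue.

For a general field $F$, put $\Omega=\overline F$. Lemma 3.1(b), applied to $\Omega\otimes_F\Omega$ and $\Omega\otimes_F\Omega\otimes_F\Omega$, gives the normalized section over $\Omega$ a unique descent datum. The gerbe is an algebraic stack with finite diagonal over its base, so it satisfies fpqc descent. Existence and uniqueness over $F$ follow. The proof for $L$ is the same.

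(ii) Write $\mathrm{Gr}_D=\bigcup_i Q_i$, where $\pi_i:Q_i\to T$ is projective and $Q_i$ contains $e$. Let $\mathcal K_i$ be the fibre of $e^*:R\pi_{i*}\mu_\ell\to\mu_\ell$. The sheaves $\mathcal H^j(\mathcal K_i)$ are constructible. By proper base change, their geometric stalks are the relative groups $H^j(Q_{i,t},e;\mu_\ell)$.

Fix $i$ and $j\le1$. For each geometric point $t$ there are a large Schubert variety $V$ and an index $i'$ with $Q_{i,t}\subset V\subset Q_{i',t}$. By Lemma 3.1(b), the map $\mathcal H^j(\mathcal K_{i'})\to\mathcal H^j(\mathcal K_i)$ vanishes at $t$. The vanishing loci of these maps are constructible, increase with $i'$, and cover $T$. By compactness of the constructible topology, one of them equals $T$. So the system $(\mathcal H^j(\mathcal K_i))_i$ is pro-zero for $j\le1$.

We have $R\Gamma(\mathrm{Gr}_D,e;\mu_\ell)=R\varprojlim R\Gamma(T,\mathcal K_i)$. Hence the relative $H^0$ and $H^1$ vanish, which gives uniqueness, and
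$$H^2(\mathrm{Gr}_D,e;\mu_\ell)=\varprojlim H^0(T,\mathcal H^2(\mathcal K_i)).$$
The class of $(\mathcal A,a)$ in this group has zero stalks by (i), so it vanishes. This gives existence. ∎

By uniqueness, the $\sigma_D$ are compatible with enlarging $D$. They are also compatible with base change within case (i), and within case (ii).

## 4. Sections near the bad points

Let $O$ be the semilocal ring of $X$ at $S$, and let $\varpi$ generate its Jacobson radical. For $T=\operatorname{Spec}R$, let $B_T$ be the ring of germs of functions on $X_T$ along $S\times T$. It is the localization of $R\otimes_kO$ at $1+\varpi(R\otimes_kO)$. Thus $\varpi$ is a nonzerodivisor in $B_T$, and $1+\varpi B_T\subset B_T^\times$. Put
$$\Gamma_N(T)=\ker\big(\mathcal G(B_T)\to\mathcal G(B_T/\varpi^N)\big).$$

Let $\mathcal Q(T)$ classify pairs $f=(E,\beta)$, where $E$ is a torsor on $X_T$ and $\beta$ is a germ of a section of $E$ along $S\times T$. There are maps $\mathcal Q\to\mathcal M_N$. For $g\in\Gamma_N(T)$, the pairs $f$ and $fg:=(E,\beta g)$ have the same underlying object of $\mathcal M_N$.

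Every neighbourhood of $S\times T$ contains the complement of a divisor over $T$. Indeed, the complement of the neighbourhood is proper and affine over $T$. Choose a finite map $u:U\to\mathbb A^1$. Some monic polynomial in $u$ with coefficients in $R$ vanishes on that complement, and its zero scheme is the required divisor. Therefore
$$\mathcal Q(T)=\varinjlim_D\mathrm{Gr}_D(T).$$

**Lemma 4.1.** *There are an integer $\nu\ge0$ and maps $h:\Gamma_{\nu+1}(T)\to\mathcal G(B_T[t])$, natural in $T$, such that*
$$h(g)|_{t=0}=1,\qquad h(g)|_{t=1}=g,\qquad h(1)=1.$$
*Moreover, $h(g)\equiv1\pmod{\varpi^N}$ whenever $N\ge1$ and $g\in\Gamma_{N+\nu}(T)$.*

*Proof.* By (F2) for $L=K(G)$, the generic point of $G$ is joined to $1$ by a morphism $\mathbb A^1_L\to G$. Spreading out gives a dense open $W\subset G$ and a $K$-morphism $h':W\times\mathbb A^1\to G$ with $h'(v,0)=1$ and $h'(v,1)=v$. Choose $v_0\in W(K)$ and set
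$$h(v,t)=h'(vv_0,t)\,h'(v_0,t)^{-1}.$$
This is defined for $v$ in a principal open set $\{\varphi\ne0\}$ with $\varphi(1)=1$. It satisfies $h(v,0)=1$, $h(v,1)=v$ and $h(1,t)=1$.

Let $A$ be the coordinate ring of $\mathcal G_O$ and $\mathfrak j$ its augmentation ideal. Choose $O$-algebra generators $u_1,\dots,u_m\in\mathfrak j$. Since $h(1,t)=1$, we can write $h^*u_i=b_i/\varphi^d$ with $b_i\in\mathfrak j_K[t]$. Choose $\nu$ such that $\varpi^\nu(\varphi-1)\in\mathfrak j$ and $\varpi^\nu b_i\in\mathfrak j[t]$ for all $i$.

An element $g\in\Gamma_{N+\nu}(T)$ maps $\mathfrak j$ into $\varpi^{N+\nu}B_T$. Hence $\varphi(g)\in1+\varpi^NB_T$ is a unit, and $b_i(g)\in\varpi^NB_T[t]$. So $h(g,t)$ is defined over $B_T[1/\varpi][t]$, and its coordinates $u_i$ lie in $\varpi^NB_T[t]$. This proves the lemma. ∎

**Lemma 4.2.** *For each $N$ there is a smooth surjection $Y=\coprod Y_\alpha\to\mathcal M_N$ with the following property. Each $Y_\alpha$ is smooth and affine, and its map to $\mathcal M_N$ factors through $\mathrm{Gr}_{D_\alpha}$ for a divisor $D_\alpha$ over $k$.*

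*Proof.* Take a $k$-point of $\mathcal M_N$, with torsor $E$. By (F1), $E_K$ is trivial. For $x\in S$, the elements of $E(\mathcal O_x)$ inducing the given level structure form a nonempty open subset of $E(K_x)$. By weak approximation, the level structure is induced by a section $\beta$ on a neighbourhood of $S$. Choose $y\in U(k)$ in this neighbourhood.

The tangent space of $\mathcal M_N$ at our point is $H^1(X,\mathrm{ad}(E)(-NS))$. Since $X\setminus\{y\}$ is affine, the boundary map from $\mathrm{Lie}(G)\otimes_K K_y$ to this space is surjective.

The Lie algebra $\mathrm{Lie}(G)\otimes_K K_y$ is additively generated by the vectors $d\phi(1)$, where $\phi:\mathbb G_a\to G_{K_y}$ runs over homomorphisms. To see this, note that $G_{K_y}$ is split and simply connected, so its Lie algebra is spanned by the Lie algebras of the copies of $SL_2$ attached to the roots. In every characteristic, $\mathfrak{sl}_2$ is spanned by conjugates of root vectors.

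Choose $\phi_1,\dots,\phi_m$ whose derivatives span the tangent space over $k$. Reglue $E$ at $y$ by $\prod\phi_j(t_j)$. This gives a map $\mathbb A^m_k\to\mathrm{Gr}_D$ for a divisor $D$ over $k$. The composite to $\mathcal M_N$ is surjective on tangent spaces at $0$, so it is smooth near $0$. These charts cover all $k$-points of $\mathcal M_N$, and hence cover $\mathcal M_N$. ∎

## 5. The stack with level structure

**Proposition 5.1.** *The map $c$ on $\mathrm{Pic}(\mathcal M_1)$ is injective, and so is $c_\ell$ for every prime $\ell$.*

*Proof.* Put $N=2\nu+1$. By (3.1), it suffices to show that a class of charge zero vanishes on $\mathcal M_N$.

Take $Y$ as in Lemma 4.2, with its lift $f$ to $\mathcal Q$. Let $Y^{[2]}$ and $Y^{[3]}$ be its double and triple fibre products over $\mathcal M_N$. They are disjoint unions of smooth affine schemes. Write $f_i$ for the pullback of $f$ by the $i$-th projection. Using the tautological identification of the underlying torsors, we have
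$$f_2=f_1g_{12}\ \text{ on }Y^{[2]},\qquad g_{13}=g_{12}g_{23}\ \text{ on }Y^{[3]},$$
for a unique section $g_{12}$ of $\Gamma_N$.

Write $\sigma(f)=f^*\sigma_D$ for the section given by Lemma 3.2. It is defined on $Y$ in all cases, because the $D_\alpha$ are divisors over $k$. We must descend it to $\mathcal M_N$.

Let $\operatorname{Spec}F$ be a generic point of $Y^{[2]}$. The path
$$\gamma=f_1\,h(g_{12})$$
lies in $\mathrm{Gr}_D(\mathbb A^1_F)$ for some divisor $D$ over $F$, because $h(g_{12})\in\mathcal G(B_F[t])$. It joins $f_1$ to $f_2$, and its image in $\mathcal M_1$ is constant. Lemma 3.2(i) defines $\sigma(\gamma)$.

*Line bundles.* The ratio $\sigma(\gamma)/\sigma(f_1)$ is a unit on $\mathbb A^1_F$ with value $1$ at $t=0$. So it is identically $1$. Thus $\sigma(f_1)=\sigma(f_2)$ at the generic points of $Y^{[2]}$, and hence everywhere. The trivialization descends.

*Gerbes, $\ell=p$.* The $\mu_p$-torsor $\mathrm{Isom}(\sigma(f_1),\sigma(\gamma))$ on $\mathbb A^1_F$ is trivial at $t=0$. Since $H^1(\mathbb A^1_F,\mu_p)=F^\times/F^{\times p}$, it is trivial. Setting $t=1$ shows that $\mathrm{Isom}(\sigma(f_1),\sigma(f_2))$ has a section at each generic point of $Y^{[2]}$. This torsor is finite over the normal scheme $Y^{[2]}$, so the sections extend. The cocycle condition is automatic, because $Y^{[3]}$ is reduced and so $\mu_p(Y^{[3]})=1$.

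*Gerbes, $\ell\ne p$.* By Lemma 3.2(ii), $\sigma(f)$ is now defined for every smooth affine $T$ and every $f\in\mathcal Q(T)$, naturally in $T$.

For $g\in\Gamma_{\nu+1}(T)$, the torsor $\mathrm{Isom}(\sigma(f),\sigma(fh(g)))$ on $T\times\mathbb A^1$ has the identity section at $t=0$. By homotopy invariance, this section extends uniquely. Its value at $t=1$ is an isomorphism
$$s(f,g):\sigma(f)\to\sigma(fg).$$
It is natural in $T$, and $s(f,1)=\mathrm{id}$ because $h(1)=1$. For $g,g'\in\Gamma_{\nu+1}(T)$, put
$$\kappa(f,g,g')=s(f,gg')^{-1}\circ s(fg,g')\circ s(f,g)\in\mu_\ell(T).$$

Suppose that $g,g'\in\Gamma_{2\nu+1}(T)$. By Lemma 4.1, $h(g)$ and $h(g')$ lie in $\Gamma_{\nu+1}(T\times\mathbb A^1)$. So $\kappa(f,h(g),h(g'))$ is defined, and it is a locally constant function on $T\times\mathbb A^1$. It equals $1$ at $t=0$ and $\kappa(f,g,g')$ at $t=1$. Therefore $\kappa(f,g,g')=1$.

It follows that $s(f_1,g_{12})$ satisfies the cocycle condition on $Y^{[3]}$, and the section descends. ∎

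**Theorem 5.2.** *We have $H^0(\mathcal M_1,\mathcal O)=k$ and $H^2(\mathcal M_1,\mathbb G_m)=0$. The map $c:\mathrm{Pic}(\mathcal M_1)\to\mathbb Z^r$ is an isomorphism.*

*Proof.* For $D$ over $k$, a function on $\mathcal M_1$ is constant on $\mathrm{Gr}_D$, equal to its value at the trivial torsor. By Lemma 4.2, it is constant. In particular, $\mathcal M_1$ is connected.

By (3.2) and Proposition 5.1, $c$ identifies $\mathrm{Pic}(\mathcal M_1)$ with a subgroup $P\subset\mathbb Z^r$ of finite index. For each prime $\ell$, consider the Kummer sequence
$$0\to P/\ell P\to H^2(\mathcal M_1,\mu_\ell)\to H^2(\mathcal M_1,\mathbb G_m)[\ell]\to0.$$
The first group has order $\ell^r$. The middle group embeds in $(\mathbb Z/\ell)^r$ by Proposition 5.1. So the last group vanishes, and $P/\ell P\to(\mathbb Z/\ell)^r$ is bijective. As this holds for all $\ell$, we get $P=\mathbb Z^r$, and $H^2(\mathcal M_1,\mathbb G_m)$ is torsion-free.

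It remains to show that this group is torsion. Write $\mathcal M_1$ as the union of an increasing sequence of nonempty quasi-compact open substacks $\mathcal U_i$. Countably many suffice, because the $\mathrm{Gr}_D$ for the universal divisors over the powers $U^n$ cover all $k$-points.

For fixed $i$ and large $N$, the preimage of $\mathcal U_i$ in $\mathcal M_N$ is an algebraic space. Indeed, over a finite type atlas of $\mathcal U_i$, the groups of automorphisms trivial on $NS$ form a decreasing sequence of closed subschemes of a noetherian scheme. Their intersection is the unit section, since an automorphism trivial on every $NS$ is trivial. So the sequence reaches the unit section.

By (3.1) and (F3), the groups $H^2(\mathcal U_i,\mathbb G_m)$ are torsion and their transition maps are injective. The transition maps on Picard groups are surjective, by (3.1) and smoothness. The Milnor sequence therefore gives
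$$H^2(\mathcal M_1,\mathbb G_m)=\varprojlim H^2(\mathcal U_i,\mathbb G_m)\subset H^2(\mathcal U_1,\mathbb G_m),$$
and the last group is torsion. ∎

## 6. Proof of Theorem A

The map $\mathcal M_1\to\mathcal M$ is a torsor under $H=\prod_{x\in S}\mathcal G_x$. Choose a Borel subgroup $B\subset H$ and put $\mathcal M_B=[\mathcal M_1/B]$.

We first check that $H^1(\mathcal M_B,\mathbb Z)=0$. Take a prime $\ell\ne p$. Theorem 5.2 and the Kummer sequence give $H^1(\mathcal M_1,\mathbb Z/\ell)=0$. Since $B$ is connected, $H^1(\mathcal M_B,\mathbb Z/\ell)=0$ as well. A connected component of a nontrivial $\mathbb Z$-torsor would be a torsor under some $m\mathbb Z\neq0$. Its quotient by $\ell m\mathbb Z$ would be a connected $\mathbb Z/\ell$-cover, which is impossible.

As a variety, $B$ is a product of a torus and an affine space. For $f:\mathcal M_1\to\mathcal M_B$, fact (F4) therefore gives $R^1f_*\mathbb G_m=0$ and an exact sequence
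$$0\to\mathbb G_m\to f_*\mathbb G_m\to X^*(B)\to0,$$
whose last term is a constant sheaf. The group $H^2(\mathcal M_B,f_*\mathbb G_m)$ embeds in $H^2(\mathcal M_1,\mathbb G_m)=0$. Taking cohomology and using Theorem 5.2, we obtain
$$0\to X^*(B)\to\mathrm{Pic}(\mathcal M_B)\xrightarrow{c}\mathbb Z^r\to0,\qquad H^2(\mathcal M_B,\mathbb G_m)=0.\tag{6.1}$$

The map $\mathcal M_B\to\mathcal M$ is a bundle with fibre $H/B$. Its relative Picard sheaf is constant because $H$ is connected. Lemma 2.1 and (6.1) give an exact sequence
$$0\to\mathrm{Pic}(\mathcal M)\to\mathrm{Pic}(\mathcal M_B)\xrightarrow{\rho}\mathrm{Pic}(H/B)\to H^2(\mathcal M,\mathbb G_m)\to0.\tag{6.2}$$

Restriction to the fibres over the trivial torsor maps the short exact sequence in (6.1) to the standard sequence
$$0\to X^*(B)/X^*(H)\to\mathrm{Pic}(H/B)\to\mathrm{Pic}(H)\to0$$
(see [Sa, §6]). The three vertical maps are the quotient map, $\rho$ and $\delta$. The snake lemma gives
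$$0\to X^*(H)\to\ker\rho\to\ker\delta\to0,\qquad \operatorname{coker}\rho\cong\operatorname{coker}\delta.$$
For $x\notin S$ the group $\mathcal G_x$ is semisimple and simply connected, so $X^*(\mathcal G_x)=\mathrm{Pic}(\mathcal G_x)=0$. Together with (6.2), this proves Theorem A. ∎

## 7. Proof of Theorem B

Assume now that $\mathcal G$ is parahoric and that $G$ is absolutely almost simple, with dual Coxeter number $h^\vee$.

We recall the local data ([BT], [Ti, §§1.15, 3.5, 4]). Let $T_x$ be the torus quotient of an Iwahori group at $x$. Each $i\in\Delta_x$ defines a minimal parahoric strictly containing the Iwahori group. Its reductive quotient has semisimple rank one, with positive coroot $\alpha_i^\vee\in X_*(T_x)$. These coroots generate $X_*(T_x)$, subject to a single relation $\sum a_{x,i}\alpha_i^\vee=0$ with coprime positive coefficients. The coefficients are the dual Kac labels. Dually, the sequence
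$$0\to X^*(T_x)\xrightarrow{(\alpha_i^\vee)}\mathbb Z^{\Delta_x}\xrightarrow{(a_{x,i})}\mathbb Z\to0\tag{7.1}$$
is exact. Moreover,
$$\sum_{i\in\Delta_x}a_{x,i}=h^\vee.\tag{7.2}$$

The diagrams do not depend on the characteristic, and (7.2) is read off from them as follows.

* If $G_{K_x}$ is split, it is the definition of $h^\vee$.
* For the non-split forms of $A_{2n-1}$, $D_{n+1}$, $E_6$ and triality $D_4$, the relative root systems are $C_n$, $B_n$, $F_4$ and $G_2$. Here $-\alpha_0^\vee$ is the coroot of the highest short root. So the sum is the relative Coxeter number, namely $2n$, $2n$, $12$ and $6$.
* For non-split $A_{2n}$, the labels are $2,\dots,2,1$, with sum $2n+1$.

Let $\mathcal I$ be the dilatation of $\mathcal G$ along $B$. It is of Iwahori type at every $x\in S$, and $\mathcal M_B=\mathrm{Bun}_{\mathcal I}$ (see [MRR] for torsors under dilatations). Enlarging $\mathcal I$ at $x$ to the minimal parahoric of type $i$ defines a smooth $\mathbb P^1$-fibration with total space $\mathcal M_B$. Let $n_{x,i}(L)$ be the degree of a line bundle $L$ on its fibres.

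With the usual sign convention, the line bundle $L_\lambda$ attached to $\lambda=(\lambda_x)\in X^*(B)=\bigoplus X^*(T_x)$ has $n_{x,i}(L_\lambda)=\langle\lambda_x,\alpha_i^\vee\rangle$.

We claim that for every $x\in S$ and every $L\in\mathrm{Pic}(\mathcal M_B)$,
$$\sum_{i\in\Delta_x}a_{x,i}\,n_{x,i}(L)=c(L).\tag{7.3}$$
Both sides vanish on $X^*(B)$. By (6.1), it suffices to check one line bundle of nonzero charge. Take the anticanonical bundle $\det R\Gamma(X,E\times^{\mathcal I}\mathrm{Lie}\,\mathcal I)^{-1}$ of $\mathrm{Bun}_{\mathcal I}$. It has degree $2$ on the fibres of any smooth $\mathbb P^1$-fibration, so the left side is $2h^\vee$ by (7.2). The right side is $2h^\vee$ by the computation (3.2), which only involves $\mathcal I|_U=\mathcal G|_U$. This proves (7.3).

By (6.1), (7.1), (7.3) and the five lemma, the degrees give an isomorphism
$$\mathrm{Pic}(\mathcal M_B)\cong\Pi:=\Big\{n\in\bigoplus_{x\in S}\mathbb Z^{\Delta_x}:\ \sum_ia_{x,i}n_{x,i}\text{ is independent of }x\Big\}.\tag{7.4}$$

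Put $J_x=\Delta_x\setminus Y_x$. The lines of type $i\in J_x$ are the Schubert lines of $H/B$. Hence $\mathrm{Pic}(H/B)=\bigoplus\mathbb Z^{J_x}$, and $\rho$ is the coordinate projection. By (6.2), $\mathrm{Pic}(\mathcal M)=\Pi\cap\bigoplus\mathbb Z^{Y_x}$. By (7.3), its charges are exactly the integers divisible by every $l_x$.

Also by (6.2),
$$H^2(\mathcal M,\mathbb G_m)=\Big(\bigoplus_x\mathbb Z^{\Delta_x}\Big)\Big/\Big(\Pi+\bigoplus_x\mathbb Z^{Y_x}\Big).$$
The map $n\mapsto(\sum_ia_{x,i}n_{x,i})_x$ is onto $\mathbb Z^S$, and its kernel lies in $\Pi$. It sends $\Pi$ onto $\mathbb Z\cdot(1,\dots,1)$ and $\mathbb Z^{Y_x}$ onto $l_x\mathbb Z$. Theorem B follows. ∎

## 8. Proof of Theorem C

If $Z$ is trivial, all $\chi_{x,i}$ are zero, and the formula for $\mathcal N=\mathcal M$ is Theorem B.

Suppose that $Z$ is nontrivial. Then $G$ is split, or of type ${}^2A_{2n-1}$, or of type ${}^2D_n$. Correspondingly, $G^\natural=G_0^\Theta$ is $G_0$, $Sp_{2n}$ or $\mathrm{Spin}_{2n-1}$. It is a connected semisimple $k$-group containing $Z$, and $G^\natural_K\subset G$.

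Let $\mathcal O'_x$ be the ring of integers in a completion, above $x$, of the splitting field of $G$. Then $G(K_x)\cap G_0(\mathcal O'_x)$ is the special parahoric defined by the pinning. Its node in $\Delta_x$ is the one called $0$, and $a_{x,0}=1$. These parahorics define a model $\mathcal G^0$ of $G$. Take $S$ so large that $\mathcal G=\mathcal G^0$ on $U$.

The group $Z$ lies in every maximal split torus of $G_{K_x}$. It therefore extends to a central subgroup of every parahoric model, and it embeds in $T_x$. The coroots $(\alpha_i^\vee)_{i\ne0}$ form a basis of $X_*(T_x)$. Let $(\omega_{x,i})_{i\ne0}$ be the dual basis. Put $\omega_{x,0}=0$ and $\chi_{x,i}=\omega_{x,i}|_Z$.

The group $Z$ acts on each line bundle on $\mathcal M_B$ through a character. This defines $\mathrm{wt}:\mathrm{Pic}(\mathcal M_B)\to X^*(Z)$. We choose its sign so that $\mathrm{wt}(L_\lambda)=\sum_x\lambda_x|_Z$.

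**Lemma 8.1.** *We have $\mathrm{wt}(L)=\sum_{x,i}n_{x,i}(L)\,\chi_{x,i}$.*

*Proof.* By Theorem B, $\mathrm{Bun}_{\mathcal G^0}$ has a line bundle of charge one. Since $G^\natural(\mathcal O_x)\subset\mathcal G^0(\mathcal O_x)$ for all $x$, the inclusion $G^\natural_K\subset G$ extends to $G^\natural\times X\to\mathcal G^0$ [BT, 1.7]. So $G^\natural$ acts by automorphisms on the trivial torsor. It has no nontrivial characters and contains $Z$. Hence this line bundle has weight zero.

All Iwahori subgroups of $G(K_x)$ are conjugate, and conjugation preserves types. Regluing at the points of $S$ therefore identifies $\mathcal M_B$ with the analogous stack for $\mathcal G^0$, compatibly with the degrees $n_{x,i}$ and with $Z$. We obtain $L^0\in\mathrm{Pic}(\mathcal M_B)$ of weight zero, with $n_{x,0}=1$ for all $x\in S$ and all other degrees zero.

By (7.3) and (7.4), any $L$ is isomorphic to $(L^0)^{\otimes c(L)}\otimes L_\lambda$, where $\lambda_x=\sum_in_{x,i}(L)\omega_{x,i}$. The formula follows. ∎

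The central group $Z$ acts trivially on $H/B$. So the smooth map $f:\mathcal M_B\to\mathcal N$ is locally the projection $T\times H/B\times\mathbf BZ\to T$, where $\mathbf BZ$ is the classifying stack. Hence $f_*\mathbb G_m=\mathbb G_m$. Weight and degrees identify $R^1f_*\mathbb G_m$ with the constant sheaf $X^*(Z)\oplus\mathrm{Pic}(H/B)$. By Lemma 2.1 and (6.1),
$$H^2(\mathcal N,\mathbb G_m)=\operatorname{coker}\Big((\mathrm{wt},\rho):\Pi\to X^*(Z)\oplus\bigoplus_x\mathbb Z^{J_x}\Big).$$

This is the quotient of $X^*(Z)\oplus\bigoplus\mathbb Z^{\Delta_x}$ by $\bigoplus\mathbb Z^{Y_x}$ and by the graph $\{(\mathrm{wt}(n),n):n\in\Pi\}$. Consider the surjection onto $X^*(Z)\oplus\bigoplus\mathbb Ze_x$ given by
$$(\chi,n)\longmapsto\chi+\sum_{x,i}n_{x,i}\,(a_{x,i}e_x-\chi_{x,i}).$$
By Lemma 8.1, its kernel lies in the graph, and it maps the graph onto $\mathbb Z\cdot\sum_xe_x$. It maps the basis vector indexed by $(x,i)$ to $a_{x,i}e_x-\chi_{x,i}$. This gives the stated presentation.

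Now let $Z$ be trivial or not, and let $\mathcal N'\subset\mathcal N$ be open with complement of codimension at least two. Apply (F3) to each term of the Čech nerve of a smooth atlas of $\mathcal N$. Restriction is an isomorphism on $H^j(\mathbb G_m)$ for $j\le2$ on every term. By cohomological descent, $H^2(\mathcal N,\mathbb G_m)=H^2(\mathcal N',\mathbb G_m)$.

Finally, consider the setting of [P] in genus at least three. We use the two facts quoted at the start of [P, §8]: the complement of the regularly stable locus $\mathcal M^{rs}$ has codimension at least two, and $\mathcal M^{rs}\to M^{rs}$ is a gerbe banded by $Z$. Thus $M^{rs}$ is such an open substack $\mathcal N'$. It is smooth and quasi-projective, so $\mathrm{Br}(M^{rs})=H^2(M^{rs},\mathbb G_m)$ by (F3) and Gabber's theorem. ∎
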